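# Cubic Kodaira–Spencer Theory on a Spectral Curve and the Symplectic Invariance of Its Free Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkgraaf and Vafa argued that the Eynard–Orantin recursion expresses the Ward identities of a chiral boson interacting at the branch points of a spectral curve. We construct a chiral boson theory with a single smooth cubic vertex, the conjugate second fundamental form of the curve, and prove that its ordinary Feynman expansion gives topological recursion on every immersed spectral curve. The vertex stays cubic for branch points of any order and for logarithmic singularities, so the recursion can always be written in quadratic form. The vacuum graphs define free energies that are exactly invariant under $SL(2,\mathbb C)$, including the exchange of $x$ and $y$. For algebraic curves they are invariant under all area-preserving polynomial automorphisms of the plane, and differ from the usual residue formula by explicit $c=1$ string amplitudes.

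## 1. Introduction

The topological B-model on a threefold $vw=H(x,y)$ is computed by the recursion of Eynard and Orantin on the curve $H(x,y)=0$ [1,2]. Dijkgraaf and Vafa [3] explained this by reducing Kodaira–Spencer theory [4] to a chiral boson on the curve. Their interaction is a contour integral around simple branch points of $x$. It needs twisted boundary conditions, an ordering of the vertices and a projection that removes unwanted contractions.

Operator versions of this picture have since been developed using conformal field theory [5], Airy structures [6] and cut-and-join operators [7], and it has been applied to JT gravity [8]. These also start from the branch points of a chosen projection. Meanwhile the recursion has been extended to higher ramification [9] and, through the $x$-$y$ swap formula [10], to logarithmic singularities [11]. The generalized recursion of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [12] allows arbitrary meromorphic $dx$ and $dy$ (see [13] for a recent comparison with [9]). These extensions are no longer quadratic, which suggests that a field theory for them needs vertices of higher valence.

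There is also a difficulty with the partition function. The free energies of [1] are not invariant under $x\leftrightarrow y$ [14]. The corrected invariant of [15] requires meromorphic $x,y$ and vanishes for the Gaussian model, so it loses the conifold amplitude. Hock [16] pointed out these two defects and computed the failure of invariance as a sum of residues.

In this paper we address both problems with one action, whose vertex differs from that of [3] and is spread smoothly over the curve. We assume that $dx$ and $dy$ have no common zero, and place no restriction on the genus, the ramification, the poles or the periods. We prove the following.

* The sum over *all* trivalent graphs, with one propagator and no ordering, gives the generalized recursion of [12]. It is computed by the quadratic recursion (3.4).
* For $g\ge2$ the vacuum graphs give an $SL(2,\mathbb C)$-invariant free energy $\mathcal F_g$. It equals the Eynard–Orantin free energy in a generic framing, and is given by (4.3) in every framing, logarithms included.
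* For meromorphic $x,y$ we have the closed comparison formula (4.7), and $\mathcal F_g$ is invariant under every polynomial symplectomorphism of $\mathbb C^2$.

Section 2 defines the theory. Section 3 solves its Schwinger–Dyson equations and identifies the correlators. Section 4 treats the partition function and ends with a direct evaluation of the two-loop graphs. Section 5 comments on the three-dimensional interpretation proposed in [3].

## 2. The Action and Its Feynman Rules

Let $\Sigma$ be a compact connected Riemann surface and $B$ a symmetric bidifferential whose only pole is $dz\,dw/(z-w)^2$ on the diagonal. The Bergman kernel is an example. Let $dx,dy$ be meromorphic differentials with no common zero, and call their poles punctures. This covers all smooth curves in $\mathbb C^2$ or $(\mathbb C^*)^2$. We take the slope $\sigma=dy/dx$ to be nonconstant, since otherwise the coupling below vanishes. Let $P$ be the set of poles of $\sigma$.

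A linear projection of the plane is a function $\xi=x+ty$ up to scale, with $t\in\mathbb P^1$. It is transverse to the curve at $z$ unless $t=-1/\sigma(z)$. The transverse pairs form a bundle of affine lines over $\Sigma$,
$$\mathcal T=\{(z,t)\in\Sigma\times\mathbb P^1:\ t\neq-1/\sigma(z)\}.$$
Along its fibres there is a one-form with values in $K_\Sigma^{-2}$,
$$\kappa=\frac{dt}{(dx+t\,dy)^2}=\frac{\alpha\,d\beta-\beta\,d\alpha}{(\alpha\,dx+\beta\,dy)^2},\qquad t=\beta/\alpha .$$
The second expression shows that $\kappa$ is $SL(2,\mathbb C)$-invariant and holomorphic on all of $\mathcal T$. It vanishes at least to second order over the punctures.

The motivation for $\kappa$ is the familiar action of canonical transformations on a chiral boson [17]. A fluctuation moves the curve to $y+\lambda\,\partial\phi/d\xi$ at fixed $\xi$. A change of $t$ is generated by $y^2/2$, whose integral over the swept area has cubic term proportional to $\kappa\,(\partial\phi)^3$. Thus a projection that turns as we move along $\Sigma$ should produce a cubic vertex.

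To choose such a projection, fix a Hermitian metric $h$ on $\mathbb C^2$ and project orthogonally onto the tangent line at $z$. This defines a section $t=t_h(z)$ of $\mathcal T$. The property on which everything rests is that $t_h$ is *antiholomorphic*. Our coupling is $\rho=t_h^*\kappa$. For $h=|x|^2+\epsilon|y|^2$ we have $t_h=\epsilon\bar\sigma$ and
$$\rho=\epsilon\,\frac{\overline{x'y''-y'x''}}{(|x'|^2+\epsilon|y'|^2)^2}\,\frac{d\bar z}{dz^2}.\tag{2.1}$$
This is the conjugate second fundamental form of the curve, and it is smooth on all of $\Sigma$.

The theory is the chiral boson with $\langle\partial\phi\,\partial\phi\rangle=B$, deformed in the sense of [18] by
$$\exp\Big(\frac{\lambda}{3!}\,\frac1{2\pi i}\int_\Sigma\rho\;{:}(\partial\phi)^3{:}\Big).\tag{2.2}$$
Normal ordering is taken in the coordinate $\xi$, with $t$ frozen. A self-contraction is therefore $b(z,t_h(z))$, where
$$b(z,t)=\lim_{w\to z}\Big[B(z,w)-\frac{d\xi(z)\,d\xi(w)}{(\xi(z)-\xi(w))^2}\Big].$$
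Locally $b$ is a regular term minus $\frac16\{\xi,z\}dz^2$. It has at most double poles at the punctures, so $\kappa b$ is holomorphic on $\mathcal T$.

For $2g-2+n>0$ define
$$G_{g,n}(z_1,\dots,z_n)=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\prod_{\rm vertices}\frac1{2\pi i}\int_\Sigma\rho\ \prod_{\rm edges}B,\qquad \mathcal F_g=G_{g,0}.\tag{2.3}$$
The sum runs over connected trivalent graphs with $g$ loops and $n$ labelled legs. An edge from a vertex to itself carries $b$, and $d\bar z$ is written to the left of $dz$. We also set $G_{0,1}=0$ and $G_{0,2}=B$.

The integrals are Cauchy principal values. Their integrands lie in the class $\mathcal A$ of forms that are locally smooth after multiplication by powers of the $z_i-z_j$. The *chiral expansion* of such a form at $z_1=z_2$ is its Laurent–Taylor expansion with all terms containing $\bar z_1-\bar z_2$ dropped. Residues refer to this expansion. Li and Zhou [19] proved that iterated principal values in $\mathcal A$ are independent of the order of integration, and that for a $(1,0)$-form $\alpha$
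$$\frac1{2\pi i}\int_D\bar\partial\alpha=\frac1{2\pi i}\oint_{\partial D}\alpha-\sum_D{\rm Res}\,\alpha .\tag{2.4}$$

We also need that *integration over one point preserves $\mathcal A$ and commutes with chiral expansion in the others*. By a partition of unity it suffices to integrate $f(w,z)\,q(w,z)$, where $f$ is smooth and supported in a disc and $q=\prod_i(w-z_i)^{-m}$. The Cauchy transform $C(v,z)=\frac1{2\pi i}\int f\,d\bar w\,dw/(w-v)$ is smooth. Partial fractions and integration by parts give
$$\frac1{2\pi i}\int fq\,d\bar w\,dw=\sum_i\mathop{\rm Res}_{v=z_i}C(v,z)\,q(v,z),$$
which lies in $\mathcal A$. Each term of its chiral expansion at $z_1=z_2$ involves only finitely many holomorphic derivatives of $C$. In the residues at $z_1$ and $z_2$ we may therefore replace $C$ by a polynomial in $v-z_2$ and $z_1-z_2$. These two residues then combine into one contour integral, which can be expanded under the integral sign. The result is the same formula applied to the chiral expansion of $fq$, as claimed.

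## 3. The Correlation Functions

The integrand of a graph is holomorphic where two external points meet. By the fact just proved, the chiral expansion of a stable $G_{g,n}$ has no pole there. Its constant term, written $G_{g,n}(w,w,\dots)$, is the sum of graphs with two legs ending at $w$.

Now remove the vertex attached to the leg $z_0$, and integrate over that vertex last. This gives the Schwinger–Dyson equation
$$G_{g,n+1}(z_0,Z)=\frac1{4\pi i}\int_\Sigma\rho(w)\,B(z_0,w)\,Q[G](w;Z),\tag{3.1}$$
where $Z=\{z_1,\dots,z_n\}$ and
$$Q[G](w;Z)=G_{g-1,n+2}(w,w,Z)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=Z}}G_{g_1,|I|+1}(w,I)\,G_{g_2,|J|+1}(w,J).\tag{3.2}$$
Here $G_{0,2}(w,w)$ means $b$.

### 3.1. Reduction to residues

We show that there are multidifferentials $\Omega_{g,n}(p_1,\dots,p_n)$ of points $p_i=(z_i,t_i)\in\mathcal T$ with three properties:

1. They are meromorphic on $\mathcal T^n$, with poles only on $z_i=z_j$, and do not depend on $h$.
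2. Setting $t_i=t_h(z_i)$ gives $G_{g,n}$, for every $h$.
3. They are symmetric, and in the stable range they have no pole at $z_i=z_j$ when restricted to $t_i=t_j$.

The third property follows from the first two. A holomorphic function of $(z,t)$ that vanishes on the graph of a nonconstant antiholomorphic function vanishes identically. Hence $G$ determines $\Omega$, which gives symmetry. Also, $t_h(z_1)-t_h(z_2)$ has zero chiral expansion. So the chiral expansion of $G$ is the Laurent expansion of $\Omega$ at $t_1=t_2$, restricted to the graph. Its polar coefficients vanish on the graph and thus everywhere.

We prove the first two properties by induction on $2g-2+n$, starting from $\Omega_{0,1}=0$ and $\Omega_{0,2}=B$. Let $Q(w,t;p_1,\dots,p_n)$ be (3.2) built from the $\Omega$'s already constructed. Then $\kappa Q$ has poles only on diagonals, and $Q$ restricts to $Q[G]$.

The fibres of $\mathcal T$ are simply connected, so we may define
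$$U_c(w,t)=\int_c^t\kappa\,Q,\qquad c=0,\infty .$$
Here $U_0$ is defined for $w\notin P$, and $U_\infty$ wherever $\sigma(w)\neq0$. Both satisfy $\bar\partial_wU_c(w,t_h(w))=\rho\,Q[G]$.

Let $D$ be a union of small discs about $P$ whose boundaries avoid the $z_i$. Apply (2.4) to (3.1), using $U_\infty$ inside $D$ and $U_0$ outside. We obtain the value at $t_i=t_h(z_i)$ of
$$\Omega_{g,n+1}=-\frac12\sum_{i=0}^n\mathop{\rm Res}_{w=z_i}B(z_0,w)\int_{c_i}^{t_i}\kappa Q-\frac1{4\pi i}\oint_{\partial D}B(z_0,w)\int_0^\infty\kappa Q,\tag{3.3}$$
where $c_i=\infty$ for $z_i\in D$ and $c_i=0$ otherwise. Moving $\partial D$ across $z_i$ changes the two terms by opposite amounts. So (3.3) defines a global object with poles only on diagonals. It makes no reference to $h$, and the induction is complete.

For $z_i\notin P$ we can shrink $D$. With the convention $t_a=\infty$ for $a\in P$, the result is
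$$\boxed{\ \Omega_{g,n+1}(p_0,\dots,p_n)=-\frac12\sum_{q\in\{z_0,\dots,z_n\}\cup P}\ \mathop{\rm Res}_{w=q}\,B(z_0,w)\int_0^{t_q}\frac{Q(w,t;p_1,\dots,p_n)}{(dx+t\,dy)^2}\,dt\ }\tag{3.4}$$
This recursion is quadratic whatever the ramification, and it involves no deck transformations. Put
$$\omega_{g,n}=\Omega_{g,n}\big|_{t_1=\dots=t_n=0}.$$
For the coupling (2.1), $G_{g,n}\to\omega_{g,n}$ as $\epsilon\to0$ at distinct points outside $P$. As an example, the Airy curve $x=z^2/2$, $y=z$ has $b=dz^2/4(z+t)^2$, and (3.4) gives the familiar $\omega_{1,1}=-dz/8z^4$.

Only the residue at $z_0$ depends on $t_0$, so
$$\partial_{t_0}\Omega_{g,n+1}=-\frac12\,d_{z_0}\Big(\frac{Q(p_0;p_1,\dots,p_n)}{d\xi(z_0)^2}\Big).\tag{3.5}$$
This is an equation of cut-and-join type, like the one used for the framed vertex in [20]. At $t_i\in\{0,\infty\}$ the $\Omega$'s play the role of the mixed correlators of [10].

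### 3.2. The composite fields

To compare with [12] we need the $t$-dependence of all powers of $\partial\phi$. Fix spectator points $p_1,\dots,p_n$ and commuting variables $\theta_i$ with $\theta_i^2=0$. Work in a disc on which $\xi$ is a coordinate and which contains no spectator or puncture. Define
$$c_k\,d\xi_1\cdots d\xi_k=\sum_{g,I}\lambda^{2g-2+k+|I|}\,\theta_I\,\Omega_{g,k+|I|}\big((w_1,t),\dots,(w_k,t),p_I\big)-\delta_{k,2}\frac{d\xi_1d\xi_2}{\xi_{12}^2},$$
where $\xi_{12}=\xi_1-\xi_2$. By property 3 the $c_k$ are holomorphic. Let $j(\xi)$ be a commuting symbol whose cumulants under $\langle\cdot\rangle$ are the $c_k$. It stands for the normal-ordered $\partial\phi/d\xi$. With $S(v)=2\sinh(v/2)/v$, set
$$\mathcal W^t=\frac{d\xi}{u\lambda}\Big\langle\exp\big[u\lambda S(u\lambda\partial_\xi)j+u\big(S(u\lambda\partial_\xi)-1\big)y\big]\Big\rangle=\frac{d\xi}{u\lambda}+\sum_{k\ge0}u^kW_k^t .\tag{3.6}$$
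At each order in $\lambda$ only finitely many $W_k$ are nonzero, and they are global meromorphic differentials. The first three are
$$W_0=\langle j\rangle d\xi,\qquad W_1=\frac\lambda2\langle j^2\rangle d\xi,\qquad W_2=\frac{\lambda^2}6\langle j^3\rangle d\xi+\frac\lambda{24}\,d\,\partial_\xi\langle y+\lambda j\rangle .$$

Since $\partial_\xi^2(x+ty)=0$, we may replace $y$ by $-x/t$ in (3.6). It follows that $t^kW_k^t$ is holomorphic at $t=\infty$. Its value $W_k^\vee$ there is given by (3.6) with $(\xi,y)$ replaced by $(y,-x)$ and with the $\Omega$'s taken at $t=\infty$.

We claim that, at a fixed point of $\Sigma$,
$$\partial_tW_k=-(k+1)\,d\Big(\frac{W_{k+1}}{d\xi}\Big)-k\,\frac{dy}{d\xi}\,W_k .\tag{3.7}$$
To prove it, differentiate $c_k\prod d\xi_i$ using (3.5) in each of the $k$ points. Split each $B$ joining two of these points into its regular part and $d\xi_id\xi_l/\xi_{il}^2$. There are four contributions.

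* Terms with no singular factor act as $\partial_t(j\,d\xi)=-\frac\lambda2d(j^2)$.
* Terms with one singular factor replace a pair $j_1j_2$ by $-\lambda\,\partial_1\partial_2[(j_1-j_2)/\xi_{12}]$.
* Terms with two occur only for $k=3$. They sum to $-\lambda\,\partial_1\partial_2\partial_3\sum_{\rm cyclic}(\xi_{12}\xi_{13})^{-1}=0$.
* The subtraction in $c_2$ contributes $-\partial_1\partial_2[(y_1-y_2)/\xi_{12}]$.

Let $\Lambda=\int_{w_-}^{w_+}j\,d\xi$ and $\eta=y+\lambda j$, and let primes denote $\partial_\xi$. Adding the contributions at fixed $w_\pm$ gives
$$\partial_t\langle e^\Lambda\rangle=-\frac12\Big\langle e^\Lambda\Big[\lambda(j_+^2-j_-^2)+\eta_+'+\eta_-'-2\,\frac{\eta_+-\eta_-}{\xi_+-\xi_-}\Big]\Big\rangle .$$
Now use $\partial_\pm^2e^\Lambda=(j_\pm^2\pm j'_\pm)e^\Lambda$ and $\partial_t|_\xi=\partial_t|_z-y\,\partial_\xi$. The equation becomes
$$\partial_t\Psi\big|_{\xi_\pm}=-\frac\lambda2(\partial_+^2-\partial_-^2)\Psi,\qquad \Psi=\frac{\langle e^\Lambda\rangle}{\xi_+-\xi_-}\exp\Big(\frac1\lambda\int_{\xi_-}^{\xi_+}y\,d\xi\Big).$$
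This is the free Schrödinger equation for a fermion bilinear, as one expects from [17].

Finally put $\xi_\pm=\xi\pm u\lambda/2$. Then $\Psi=e^{uy}\mathcal W/d\xi$ and $\partial_t\Psi|_\xi=-\partial_\xi\partial_u\Psi$. At fixed $z$ this reads $\partial_t\mathcal W=-d(\partial_u\mathcal W/d\xi)-y'u\,\partial_u\mathcal W$, which is (3.7).

### 3.3. Identification with topological recursion

Near a point $a$, write $dx\sim z^{r-1}dz$ and $dy\sim z^{s-1}dz$. Then $P$ consists of the points with $r>s$. Let $P_+$ and $P_0$ be the subsets of $P$ where $r+s>0$ and $r+s=0$. The points of $P_+$ are the branch points of $x$ of any order with $s=1$, the irregular branch points with $-r<s<0$, and the logarithmic singularities of $y$ at which $x$ is finite.

Let $\nabla$ be the operator $\alpha\mapsto-d(\alpha/dy)$. The generalized recursion of [12] with key points $P_+$ is determined by two conditions. The first is that $\sum_{k\geq0}\nabla^kW_k$ is holomorphic at $P_+$, where $W_k$ is built from the $\omega$'s by (3.6) with $\xi=x$. The second is the projection property
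$$\omega_{g,n+1}(z_0,Z)=\sum_{a\in P_+}\mathop{\rm Res}_{w=a}\ \omega_{g,n+1}(w,Z)\int^wB(\cdot,z_0).\tag{3.8}$$
It is shown in [12] that this reduces to [1] at simple branch points, and that it contains [11], as well as [9] when $s=1$.

Put the spectators at $t_i=0$. Equation (3.7) can be written
$$\partial_tW_k=(k+1)\nabla(y'W_{k+1})-k\,y'W_k,$$
so the $t$-derivative of $\sum_k\nabla^kW_k^t$ telescopes to zero. Comparing $t=0$ with $t=\infty$ gives
$$\sum_{k\geq0}\nabla^kW_k^0=W_0^\vee .\tag{3.9}$$
The right side consists of $\Omega$'s evaluated at $(z,\infty)$. This point lies in $\mathcal T$ for $z$ near $P$, so $W_0^\vee$ is holomorphic there. This is the first condition.

For $t_i=0$, (3.4) has the form $\sum_{a\in P}{\rm Res}_a\,B(z_0,w)f(w)$. This implies (3.8) with $P$ in place of $P_+$. It remains to show that the points with $r+s\le0$ carry no poles. We use an order count similar to one in [12].

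Let ord be the order of vanishing at $a$, with $dz$ counted as order one. The derivatives $\partial_x$ and $\partial_y$ lower it by at most $r$ and $s$. Consider a term of $W_k^0$ with $M$ factors $y$ and $N$ derivatives $\partial_x$, where each $j$ counts as one derivative. Then $k=N+M-1$. If the stable correlators in this term are holomorphic at $a$, then
$${\rm ord}\ \ge\ Ms-(N-1)r=ks-(N-1)(r+s).\tag{3.10}$$
The contribution of $\partial_1\partial_2\log\frac{z_1-z_2}{x_1-x_2}$ to $c_2$ obeys this count, because its derivatives on the diagonal are weighted-homogeneous polynomials in the ratios $\partial_x^{m+1}z/\partial_xz$. The inequality is strict if a stable correlator or the regular part of $B$ occurs.

For $k\geq1$ only correlators of lower order enter, and $N\geq2$. If $r+s\le0$, then by induction $\partial_y^{k-1}(W_k^0/dy)$ is holomorphic, and hence so is $\nabla^kW_k^0$. By (3.9), $W_0^0$ is then holomorphic too.

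This proves that *the $\omega_{g,n}$ obtained from the Feynman graphs (2.3) are the differentials of generalized topological recursion with key points $P_+$*. By covariance, $\Omega_{g,n}$ at $t_1=\dots=t_n=t$ gives the recursion for $(x+ty,y)$.

## 4. The Partition Function

### 4.1. The vacuum graphs

Let $g\ge2$, remove the spectators, and write $[\,\cdot\,]_g$ for the coefficient of $\lambda^{2g-1}$. A vacuum graph has $2g-2$ vertices. Marking one and integrating over it last gives
$$(2g-2)\mathcal F_g=\frac1{2\pi i}\int_\Sigma t_h^*\Big(\kappa\,\Big[\frac{\lambda^2}{6}\langle j^3\rangle\,d\xi^3\Big]_g\Big).$$
The form being pulled back contains at most one factor $b$, so it is holomorphic on $\mathcal T$. We apply (2.4) as in Section 3.1. The exact term in $W_2$ does not affect residues, and we find
$$(2-2g)\mathcal F_g=\sum_{a\in P}\mathop{\rm Res}_a\int_0^\infty[W_2^t]_g\,dt .\tag{4.1}$$

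The metric has dropped out. The Feynman rules are unchanged when $SL(2,\mathbb C)$ acts on $(dx,dy)$ and $h$ together, so *$\mathcal F_g$ is invariant under $SL(2,\mathbb C)$*. The number of vertices is even, so it is also invariant under $y\to-y$, and hence under $x\leftrightarrow y$.

To do the $t$-integral, note that (3.7) implies, for any functions $f_k(z,t)$,
$$\partial_t\sum_kf_kW_k=\sum_k\big(\partial_tf_k+k\,\partial_\xi f_{k-1}-k\,y'f_k\big)W_k-d\sum_k(k+1)f_k\frac{W_{k+1}}{d\xi}.\tag{4.2}$$
Suppose that $f_k$ is a polynomial of degree at most $k$ in $t$, single-valued on a punctured disc about $a$. Then the function under $d$ is $O(t^{-2})$. Its integral from $0$ to $\infty$ is single-valued in $z$, so the last term contributes no residue.

Choose $f_0=f_1=0$ and $f_k=\partial_y^{k-1}\xi$ for $k\ge2$. The bracket in (4.2) is then $-\delta_{k,2}$, and $\sum f_kW_k$ vanishes at $t=\infty$. Therefore
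$$\boxed{\ \mathcal F_g=\frac1{2-2g}\sum_{a\in P}\mathop{\rm Res}_a\,[R]_g,\qquad R=\sum_{k\ge2}\big(\partial_y^{k-1}x\big)\,W_k^0\ }\tag{4.3}$$
This involves only the $\omega$'s and the differentials $dx,dy$, so logarithms cause no difficulty. The integrand $R$ appears, with $x$ and $y$ exchanged, in Hock's formula [16], where its residues at the singularities of $x$ and $y$ measure the failure of $x$-$y$ invariance. Equation (4.3) shows that its residues at the poles of $dy/dx$ give an invariant.

### 4.2. Comparison with the Eynard–Orantin free energy

Take a function $f(X,Y)$, and let $f_k$ be $(\partial_Y-t\partial_X)^kf$ restricted to the curve. Since $\partial_\xi x+t\,\partial_\xi y=1$, the bracket in (4.2) vanishes. Hence
$$\mathop{\rm Res}_a\sum_k(\partial_Y^kf)\,W_k^0=\mathop{\rm Res}_a\sum_k\big((-\partial_X)^kf\big)\,W_k^\vee .\tag{4.4}$$
This also holds with spectators.

Suppose that $a\in P_+$ and that $y$ is meromorphic at $a$. Then $x(a)$ is finite. A local coordinate is $\zeta=y-y(a)$ if $s=1$, or $\zeta=y^{1/s}$ if $s<0$. All $W_k^\vee$ are holomorphic at $a$. This is clear for $s=1$ and for $k=0$. For $s<0$ and $k\geq1$, (3.10) with $x$ and $y$ exchanged gives ${\rm ord}\ge Mr-(N-1)s\geq1$. We obtain the loop equations
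$$\mathop{\rm Res}_a\sum_k(\partial_Y^kf)\,W_k^0=0\qquad\text{for $f$ holomorphic in $(X,\zeta)$ near $(x(a),0)$.}\tag{4.5}$$

Normalize $x(a)=0$ and let $d\Phi=y\,dx$. The function $xy-\Phi=\int x\,dy$ is holomorphic at $a$, because $r+s>0$. Regard it as a function of $Y$ alone and insert it in (4.5). This gives
$$\mathop{\rm Res}_a\big((xy-\Phi)W_0^0+xW_1^0+R\big)=0 .$$
Next use (4.4) with $f=XY$. Its right side is the residue of $xyW_0^\vee-yW_1^\vee$. For $g\geq2$ this form is holomorphic at order $\lambda^{2g-1}$, since $xy$, $y/dy$ and $[W_1^\vee]_g\,dy$ are all holomorphic. Subtracting the two identities gives
$$\mathop{\rm Res}_a[R]_g=\mathop{\rm Res}_a\Phi\,\omega_{g,1}.\tag{4.6}$$
After a generic change of framing $x\to x+ty$, every point of $P$ is a simple branch point with $s=1$. So *$\mathcal F_g$ is the Eynard–Orantin free energy in a generic framing*.

Now let $r+s\le0$. By (3.10), a term of $R$ has ${\rm ord}\ge-(N-2)(r+s)$. For $k\ge2$ we have $N\ge3$, except for the term $\lambda\,\partial_x^2y$, which belongs to genus one. Thus points with $r+s<0$ contribute nothing.

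At a point of $P_0$ only leading terms contribute to the residue. We may then use the model
$$x=z^r,\qquad y=\mu z^{-r},\qquad B=\frac{dz\,dw}{(z-w)^2},$$
with all stable correlators zero and $\mu=\lim\,(x-x(a))\,y$. Put $L=\mu/\lambda$ and $v=u\lambda/x=2\tanh(\tau/2)$, so that $e^\tau=x_+/x_-$. Then (3.6) is
$$\mathcal W^0=\frac{dz}z\,\gamma(v)\,e^{L(\tau-v)},\qquad \gamma=\frac{\cosh(\tau/2)}{2\sinh(\tau/2r)}=\frac rv+\gamma_1v+\cdots .$$
Both $\gamma$ and $\tau-v$ are odd in $v$, and $\partial_y^{k-1}x=(-1)^{k-1}(k-1)!\,\mu y^{-k}$. Therefore
$$\mathop{\rm Res}_aR=\mu\sum_{k\ge2}\frac{(k-1)!}{L^k}\,[v^k]\big(\gamma\,e^{-L(\tau-v)}\big).$$
This is the large-$L$ expansion of
$$\mu\int_0^\delta\frac{dv}v\Big(\gamma\,e^{-L\tau}-\Big(\frac rv+\gamma_1v\Big)e^{-Lv}\Big).$$
Change variables in the first term, using
$$\gamma\,\frac{dv}v=\frac{d\tau}{4\sinh(\tau/2)\sinh(\tau/2r)}=\sum_{g\geq0}\chi_g(r)\,\tau^{2g-2}\,d\tau ,$$
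which defines the numbers $\chi_g(r)$. The two double-pole terms cancel because $\tau-v=O(v^3)$, and $\gamma_1$ affects only the order $1/L$. Hence ${\rm Res}_a[R]_g=(2g-2)!\,\chi_g(r)\,\mu^{2-2g}$.

For meromorphic $x$ and $y$ we have proved
$$\boxed{\ \mathcal F_g=\frac1{2-2g}\sum_{a\in P_+}\mathop{\rm Res}_a\Phi\,\omega_{g,1}-(2g-3)!\sum_{a\in P_0}\chi_g(r_a)\,\mu_a^{2-2g}\ }\tag{4.7}$$
The first sum is the usual definition of the free energy. The second adds one term for each vertical asymptote along which $(x-x(a))y$ has a finite nonzero limit. That term has the form of the $c=1$ string free energy at $r_a$ times the self-dual radius [21]. For $r_a=1$ it is the conifold amplitude $B_{2g}\,\mu_a^{2-2g}/2g(2g-2)$, with $B_{2g}$ the Bernoulli number.

### 4.3. Nonlinear symplectic invariance

Let $x,y$ be meromorphic. By Jung's theorem [22], the polynomial automorphisms of $\mathbb C^2$ with Jacobian one are generated by translations, $SL(2,\mathbb C)$ and the shears $\tilde y=y+p(x)$. It remains to treat a shear. We use (4.7), which also holds trivially for a nonvertical line.

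A shear preserves the immersion condition. It also preserves $P_+$, $P_0$ and the numbers $r_a,s_a,\mu_a$, because $p(x)-p(x(a))$ has order at least $r>s$ at these points. It changes $\Phi$ by a polynomial in $x$, which contributes no residue by (4.5). So we need only show that the $\omega$'s do not change.

Build $\tilde{\mathcal W}$ from the same $\omega$'s, with $\tilde y$ in place of $y$. Then
$$\tilde{\mathcal W}=e^{u(S(u\lambda\partial_x)-1)p(x)}\,\mathcal W^0=\sum_mu^m e_m(x)\,\mathcal W^0,$$
where the $e_m$ are polynomials in $x$ and $\lambda$. For any germ $\psi$ holomorphic at $a\in P_+$, integration by parts gives
$$\mathop{\rm Res}_a\ \psi\sum_k\tilde\nabla^k\tilde W_k=\sum_m\mathop{\rm Res}_a\sum_ke_m(x)\,\big(\partial_{\tilde y}^{k+m}\psi\big)\,W_k^0 .$$
Since $s=1$ or $s<0$, each $\partial^m_{\tilde y}\psi$ is a holomorphic germ. Write it as a function $\psi_m(\tilde y)$ and put
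$$f(X,Y)=e_m(X)\,\psi_m\big(Y+p(X)\big).$$
This is holomorphic in $(X,\zeta)$. For $s<0$ the reason is that $(Y+p(X))^{1/s}=\zeta\,(1+\zeta^{-s}p(X))^{1/s}$. By (4.5), the residue vanishes for each $m$.

Thus $\sum_k\tilde\nabla^k\tilde W_k$ is holomorphic at $P_+$. The $\omega$'s also satisfy (3.8), so they solve the recursion for $(x,\tilde y)$. We conclude that *$\mathcal F_g$ is invariant under every area-preserving polynomial automorphism of the plane*.

### 4.4. A two-loop example

As a check, we evaluate the two vacuum graphs directly for the $r$-fold cover of the hyperbola,
$$x=e^w,\qquad y=e^{-w},\qquad w\sim w+2\pi ir,\qquad B=\frac{dw\,dw'}{4r^2\sinh^2((w-w')/2r)} .$$
In this subsection primes on $\xi$ and $T$ denote $\partial_w$. A convenient fibre coordinate is $T=\xi''/\xi'$. It obeys $T'=1-T^2$ and runs from $1$ at $t=0$ to $-1$ at $t=\infty$. In units of $dw$,
$$\kappa=\tfrac12\,dT,\qquad b=\frac{T^2}4-\frac16-\frac1{12r^2}.$$
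Applying (2.4) at each vertex, the theta graph and the dumbbell graph are
$$I_\theta=-\frac r4\int_{-1}^1\Big(\frac{T^{(5)}}{120}-\frac{T'''}{24r^2}+\frac{T'}{30r^4}\Big)dT=-\frac{r\,(4+7r^{-2}+7r^{-4})}{630},$$
$$I_{\rm d}=-\frac r4\int_{-1}^1b^2\,(1-T^2)\,dT=-\frac{r\,(83+98r^{-2}+35r^{-4})}{15120}.$$
With their symmetry factors,
$$\mathcal F_2=\frac{I_\theta}{12}+\frac{I_{\rm d}}8=-\frac{r\,(7+10r^{-2}+7r^{-4})}{5760}=-\chi_2(r),$$
in agreement with (4.7).

For $r=1$ this is $-\frac1{420}-\frac1{560}=-\frac1{240}$, the genus-two conifold coefficient. The residue formula of [1] gives zero for this curve, because $x$ has no branch points.

## 5. Remarks on a Third Dimension

Dijkgraaf and Vafa found indications of an $SL_2$ symmetry and a twistor sphere, and proposed a lift to three-dimensional gravity. Related structures appear here in exact form. Hermitian metrics up to scale form the hyperbolic space $SL(2,\mathbb C)/SU(2)$, whose boundary is the sphere of projections $t$. Each interior point gives a smooth cubic action. Each boundary point gives a topological recursion, and the vacuum amplitudes are the same throughout. Our $SL_2$ acts on the projection rather than on the string coupling. We have not identified it with the current algebra of [3], and we have not constructed a Chern–Simons lift.

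Three cases lie outside our results. At a common zero of $dx$ and $dy$ the coupling $\rho$ is singular, so cusps are not covered. The terms $\mathcal F_0$ and $\mathcal F_1$ are not sums over trivalent vacuum graphs. For curves in $(\mathbb C^*)^2$ we have proved invariance under linear changes of $(x,y)$, but not under birational symplectomorphisms.
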